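# Integration of the Sawada–Kotera and Kaup–Kupershmidt Hénon–Heiles Hamiltonians with N degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sawada–Kotera and Kaup–Kupershmidt cases of the Hénon–Heiles Hamiltonian with an inverse square term are known to separate on a curve of genus two. We extend this result to every number $N$ of degrees of freedom. The first case becomes the Calogero system in a cubic external potential. We construct the extension of the second case and a canonical transformation between the two. Both Hamilton–Jacobi equations are separated on an explicit curve of genus $N$, which is not hyperelliptic for $N\ge3$, and both general solutions are expressed with theta functions. For $N=3$ this integrates a cubic potential found by Przybylska, with two additional terms.

## 1. Introduction

Let $f(x)=x^3+cx$. After a rescaling, the Sawada–Kotera (SK) and Kaup–Kupershmidt (KK) cases [1] of the generalized Hénon–Heiles Hamiltonian read

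$$H=p_1^2+p_2^2-f(q_1)-f(q_2)-\frac{2g^2}{(q_1-q_2)^2},\qquad K=2Y^2-2f(X)+\frac{\zeta^2}{4}-3Xz^2-\frac{g^2}{z^2},\tag{1}$$

where $Y,\zeta$ are the momenta of $X,z$. They are related by a canonical transformation [2]. Their separation was achieved for $g=0$ in [3], and for arbitrary $g$ by Verhoeven, Musette and Conte [4].

This separation has since been extended to an additional term $z^{-6}$ [5], explained by Prym varieties [6], and recovered by bi-Hamiltonian methods [7]. These works have two degrees of freedom. The higher dimensional versions of [8] reduce to two degrees of freedom in radial coordinates.

We consider, for any $N\ge2$,

$$\mathrm{SK}_N:\quad H=\sum_{i=1}^N\big(p_i^2-f(q_i)\big)-\sum_{i<j}\frac{2g^2}{(q_i-q_j)^2},\tag{2}$$

and, with canonical pairs $(X_a,Y_a)$, $(z_a,\zeta_a)$, $(r,s)$,

$$\mathrm{KK}_{2m}:\quad K=\sum_{a=1}^m\Big(2Y_a^2-2f(X_a)+\frac{\zeta_a^2}{4}-3X_az_a^2-\frac{g^2}{z_a^2}\Big)+I,\tag{3}$$

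$$\mathrm{KK}_{2m+1}:\quad K=s^2-f(r)+\sum_{a=1}^m\Big(2Y_a^2-2f(X_a)+\frac{3\zeta_a^2}{4}-(5X_a+4r)z_a^2-\frac{3g^2}{z_a^2}\Big)+I,\tag{4}$$

where

$$I=\sum_{a<b}\frac{(z_a\zeta_b-z_b\zeta_a)^2-4g^2(z_a/z_b+z_b/z_a)^2}{(X_a-X_b)^2}.$$

The system (2) belongs to the integrable family of Inozemtsev and is the autonomous form of the first Calogero–Painlevé system [9]. A Lax pair for it is known [10, 11]. For $c=g=0$, $\mathrm{KK}_3$ is one of the integrable homogeneous potentials of Przybylska [12]. We have not found the other systems (3)–(4) with $N\ge3$ in the literature, nor a separation of variables for any of (2)–(4) with $N\geq3$ and $g\ne0$.

In this paper we prove that $\mathrm{SK}_N$ and $\mathrm{KK}_N$ are canonically equivalent, find their separating variables, and write their general solutions, for all $N$, $c$ and $g$. All quantities are complex. "Generic" means outside a proper algebraic subset, and the general solution is the solution with generic initial data.

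Section 2 treats $g=0$ and recalls the matrix form of (2). Section 3 constructs the canonical transformation. In section 4 we separate and integrate $\mathrm{SK}_N$. In section 5 we obtain the first integrals and the general solution of $\mathrm{KK}_N$. Section 6 compares the cases $N=2,3$ with earlier results.

## 2. The particular case $g=0$ and the matrix form of $\mathrm{SK}_N$

For $g=0$ the Hamiltonian (2) is already separated. Each $h_i=p_i^2-f(q_i)$ is constant, and

$$q_i=\wp(t-t_i;\,-4c,\,-4h_i),\qquad p_i=\dot q_i/2.\tag{5}$$

For arbitrary $g$, let $Q=\mathrm{diag}(q_i)$, $P_{ii}=p_i$ and $P_{ij}=g/(q_i-q_j)$. Let $v$ be the column and $w$ the row with all entries equal to 1. Then

$$C\equiv[P,Q]=g(1-vw),\qquad wv=N,\qquad H=\operatorname{tr}\mathcal H,\qquad \mathcal H\equiv P^2-f(Q).\tag{6}$$

We write $\simeq$ for equality up to a closed one-form. A change of basis $\gamma$ which depends on the phase point adds $\operatorname{tr}(C\gamma^{-1}d\gamma)$ to $\operatorname{tr}P\,dQ$. In any basis we therefore have

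$$\sum p_i\,dq_i\simeq\operatorname{tr}P\,dQ-g\,w\,dv.\tag{7}$$

The flow of (2) is the reduction [13] of the matrix flow

$$\dot Q=2P,\qquad \dot P=3Q^2+c,\qquad \dot v=\dot w=0,\tag{8}$$

so the $q_i(t)$ are the eigenvalues of $Q(t)$.

Let $\mathcal H_0$ be the operator on $\ker w$ obtained by applying $\mathcal H$ and then projecting along $v$. It is constant under (8), because $\dot{\mathcal H}=[C,Q]$ maps $\ker w$ into $\mathbb Cv$. When its eigenvalues $\kappa_1,\dots,\kappa_{N-1}$ are distinct, we denote the eigenvectors by $\xi_1,\dots,\xi_{N-1}$, and we put $\xi_0=v$. Thus

$$w\xi_j=0,\qquad \mathcal H\xi_j\in\kappa_j\xi_j+\mathbb Cv\qquad(j\ge1).\tag{9}$$

The Lax matrix of [10], in autonomous form, is

$$A(x)=\begin{pmatrix}-P&x-Q\\x^2+xQ+Q^2+c&P\end{pmatrix},\qquad A^2-f(x)=\begin{pmatrix}\mathcal H&C\\xC+\{C,Q\}&\mathcal H\end{pmatrix},\tag{10}$$

where braces denote the anticommutator. We put $F(x,y)=\det(y-A(x))$.

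We shall need a slightly more general Lax equation. Let $P,Q$ be arbitrary matrices and $\Xi$ a constant matrix. The Hamiltonian vector field of $\operatorname{tr}\Xi\mathcal H$ is

$$\delta Q=\{\Xi,P\},\qquad \delta P=\Xi Q^2+Q\Xi Q+Q^2\Xi+c\,\Xi.$$

Block multiplication gives

$$\delta A=[A,M_\Xi]-\begin{pmatrix}0&0\\ [C,\Xi]&0\end{pmatrix},\qquad M_\Xi=\begin{pmatrix}0&\Xi\\x\Xi+\{\Xi,Q\}&0\end{pmatrix}.\tag{11}$$

Hence $\delta F=0$ at every point where $[C,\Xi]=0$. The flow (8) is the case $\Xi=1$.

Finally, everything is homogeneous if $x,Q$ have weight 2, $y,P$ have weight 3, and $c,g$ have weights 4, 5. A rescaling makes $c,g$ arbitrarily small. So an open, scale invariant condition which holds at one phase point for $c=g=0$ holds at some phase point for any $c,g$.

## 3. Canonical transformation between $\mathrm{SK}_N$ and $\mathrm{KK}_N$

Let $m=\lfloor N/2\rfloor$. We split $\mathbb C^N=L_1\oplus L_2\oplus L_3$, with $L_1=\operatorname{span}(\xi_1,\dots,\xi_m)$ and

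$$\begin{aligned}N\text{ odd}:&\quad L_2=\mathbb Cv,&&L_3=\operatorname{span}(\xi_{m+1},\dots,\xi_{N-1}),\\ N\text{ even}:&\quad L_2=0,&&L_3=\operatorname{span}(\xi_{m+1},\dots,\xi_{N-1},v).\end{aligned}$$

Subscripts $1,2,3$ now refer to these blocks. Formulas (12)–(19) are written for odd $N$. For even $N$, delete the middle row and column and all the variables which they contain.

Assume that the $m\times m$ block $Q_{31}$ is invertible; this is checked at the end of the section. Let $\mathcal G$ be the group of upper block triangular matrices with diagonal $(\gamma_{11},1,1)$. Under conjugation by $\gamma\in\mathcal G$, the conditions $Q_{31}=1$, $Q_{32}=0$, $Q_{21}=0$, $Q_{11}=Q_{33}$ determine successively $\gamma_{11},\gamma_{12},\gamma_{23},\gamma_{13}$. This gives a unique normal form, of the type used in Drinfeld–Sokolov reduction:

$$Q=\begin{pmatrix}U&b&B\\0&r&-\bar b\\1&0&U\end{pmatrix},\qquad P=\begin{pmatrix}T+\frac12[\alpha,U]&P_{12}&P_{13}\\-\bar Z&s&P_{23}\\\alpha&Z&T-\frac12[\alpha,U]\end{pmatrix}.\tag{12}$$

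A bar denotes an independent row vector. The matrix $C$ remains upper block triangular with $C_{11}=g$, and the diagonal of $P$ already incorporates $C_{31}=0$. With $\Delta=g-C_{33}$, the blocks $C_{32},C_{21},C_{11}\mp C_{33}$ give

$$\begin{gathered}P_{12}=\alpha b+(r-U)Z,\qquad P_{23}=-\bar b\alpha-\bar Z(r-U),\\ 2P_{13}=\Delta-[[\alpha,U],U]+\{\alpha,B\}-b\bar Z-Z\bar b,\\ 2g-\Delta=2[T,U]+[\alpha,B]+b\bar Z-Z\bar b.\end{gathered}\tag{13}$$

It follows that

$$\operatorname{tr}P\,dQ\simeq\operatorname{tr}(2T\,dU-B\,d\alpha)+s\,dr+d\bar Z\,b+\bar b\,dZ,\tag{14}$$

$$\begin{aligned}H={}&\operatorname{tr}\Big(2T^2+\tfrac32[\alpha,U]^2+(2\alpha^2-6U)B+\alpha\Delta-2f(U)\Big)+s^2-f(r)\\&+3(\bar b-\bar Z\alpha)(b-\alpha Z)-\bar Z(3\alpha^2-4U+4r)Z.\end{aligned}\tag{15}$$

Introduce the generating function $G=\operatorname{tr}\big(\frac12\alpha^3X-\frac34\alpha X^2-\frac3{20}\alpha^5-c\alpha\big)$. Its gradients are

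$$G_X=\tfrac12\alpha^3-\tfrac34\{\alpha,X\},\qquad G_\alpha=\tfrac12(\alpha^2X+\alpha X\alpha+X\alpha^2)-\tfrac34X^2-\tfrac34\alpha^4-c.$$

We define matrices $X,Y,\rho$ and vectors $\pi,\bar\pi$ by

$$\begin{gathered}U=\tfrac12(\alpha^2-X),\qquad T=G_X-Y,\qquad B=\rho+\{\alpha,T\}+G_\alpha-Z\bar Z,\\ b=\pi+\alpha Z,\qquad \bar b=\bar\pi+\bar Z\alpha.\end{gathered}\tag{16}$$

In (14) this produces the exact term $d(\bar Z\alpha Z-G)$, and leaves

$$\operatorname{tr}P\,dQ\simeq\operatorname{tr}(Y\,dX-\rho\,d\alpha)+s\,dr+\bar\pi\,dZ+d\bar Z\,\pi.\tag{17}$$

In (15) we use $2\alpha^2-6U=3X-\alpha^2$ and $\{\alpha,3X-\alpha^2\}=-4G_X$. The terms containing $T$ add up to $\operatorname{tr}(2Y^2-2G_X^2)$. The terms which depend only on $\alpha$ and $X$ have the following coefficients under the trace.

| | $\alpha^6$ | $\alpha^4X$ | $\alpha^2X^2$ | $(\alpha X)^2$ | $X^3$ | $c\alpha^2$ | $cX$ |
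|---|---|---|---|---|---|---|---|
| $-2G_X^2$ | $-1/2$ | $3$ | $-9/4$ | $-9/4$ | $0$ | $0$ | $0$ |
| $\frac32[\alpha,U]^2$ | $0$ | $0$ | $-3/4$ | $3/4$ | $0$ | $0$ | $0$ |
| $(3X-\alpha^2)G_\alpha$ | $3/4$ | $-15/4$ | $15/4$ | $3/2$ | $-9/4$ | $1$ | $-3$ |
| $-2f(U)$ | $-1/4$ | $3/4$ | $-3/4$ | $0$ | $1/4$ | $-1$ | $1$ |

Their sum is $-2\operatorname{tr}f(X)$. Therefore

$$H=\operatorname{tr}\big(2Y^2-2f(X)+(3X-\alpha^2)\rho+\alpha\Delta\big)+s^2-f(r)+3\bar\pi\pi-\bar Z(5X+4r)Z.\tag{18}$$

We also have

$$2g-\Delta=[Y,X]+[\alpha,\rho]+\pi\bar Z-Z\bar\pi,\qquad \rho=-\mathcal H_{31}.\tag{19}$$

The first identity follows from (13) and $[X,G_X]+[\alpha,G_\alpha]=0$. The second follows from

$$\mathcal H_{31}=\{\alpha,T\}+\tfrac12[\alpha,[\alpha,U]]-Z\bar Z-3U^2-B-c,\qquad G_\alpha=\tfrac12[\alpha,[\alpha,U]]-3U^2-c.$$

We now use (9), which says that $w_1=0$ and $\mathcal HL_1\subset L_1+\mathbb Cv$.

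For odd $N$, we have $v_3=0$, hence $\rho=0$ and $\Delta=0$. Moreover $w\,dv=N\,d\log v_2$ is closed. Formula (18) becomes

$$H=2\operatorname{tr}\big(Y^2-f(X)\big)+s^2-f(r)+3\bar\pi\pi-\bar Z(5X+4r)Z.\tag{20}$$

For even $N$, the columns of $\mathcal H_{31}$ are multiples of $v_3$, and $\Delta=gv_3w_3$. The four vectors, absent so far, are defined by

$$Z=v_3,\qquad Z\bar Z=\mathcal H_{31},\qquad \pi=-\alpha Z,\qquad\bar\pi=-\bar Z\alpha-gw_3.\tag{21}$$

Then $\Delta=-Z(\bar\pi+\bar Z\alpha)$ and $-\operatorname{tr}\rho\,d\alpha-gw\,dv\simeq\bar\pi\,dZ+d\bar Z\,\pi$. Formula (18) becomes

$$H=2\operatorname{tr}\big(Y^2-f(X)\big)+\bar\pi\pi-3\bar ZXZ.\tag{22}$$

For both parities, (7), (17) and (19) now give

$$\sum p_i\,dq_i\simeq\operatorname{tr}Y\,dX+\bar\pi\,dZ+d\bar Z\,\pi+s\,dr,\qquad [Y,X]+\pi\bar Z-Z\bar\pi=2g,\tag{23}$$

without $s\,dr$ for even $N$. The constraint is that of the Gibbons–Hermsen phase space [14]. Because of it, a change of basis $\gamma$ in $\mathbb C^m$ adds only $2g\,d\log\det\gamma$ to the one-form.

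Assume that $X$ has distinct eigenvalues $X_a$, and make it diagonal. Then $\pi_a\bar Z_a-Z_a\bar\pi_a=2g$. So the two-form $d\bar\pi_a\wedge dZ_a+d\pi_a\wedge d\bar Z_a$ has rank at most two, and it vanishes if $Z_a$ or $\bar Z_a$ vanishes identically. The total rank must be $2N$, hence $Z_a\bar Z_a\ne0$ generically. After a diagonal change of basis the constraint is solved by

$$Z_a=\bar Z_a=z_a,\quad \pi_a=\frac{\zeta_a}2+\frac g{z_a},\quad\bar\pi_a=\frac{\zeta_a}2-\frac g{z_a},\quad Y_{aa}=Y_a,\quad Y_{ab}=\frac{\pi_az_b-z_a\bar\pi_b}{X_a-X_b}.\tag{24}$$

The one-form in (23) becomes $\sum(Y_a\,dX_a+\zeta_a\,dz_a)+s\,dr$. Since $2\operatorname{tr}Y^2=2\sum Y_a^2+I$, the Hamiltonians (22) and (20) become (3) and (4).

It remains to check that the $\kappa_j$ are distinct, that $Q_{31}$ is invertible, and that the $X_a$ are distinct. By section 2, one point with $c=g=0$ suffices. Take real $h_i$ with $h_{2a-1}=h_{2a}$ for $a\le m$ and no other coincidence. The $\kappa_j$ are the zeros of $\frac{d}{d\kappa}\prod(\kappa-h_i)$, which are simple by Rolle's theorem.

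In the standard basis $e_i$ we may take $\xi_a=e_{2a-1}-e_{2a}$. If the $q_i$ are distinct, then $L_1+L_2+QL_1=\mathbb C^N$, so $Q_{31}$ is invertible. From $\alpha=P_{31}Q_{31}^{-1}$ and $2U=(Q^2)_{31}Q_{31}^{-1}$ we find

$$X_a=\Big(\frac{p_{2a-1}-p_{2a}}{q_{2a-1}-q_{2a}}\Big)^2-q_{2a-1}-q_{2a},$$

and these numbers are distinct for a generic choice of the $q_i$.

We have thus proved the following. *For all $N,c,g$ and a suitable numbering of the $\kappa_j$, formulas (12), (16), (21), (24) define an algebraic canonical transformation which carries $\mathrm{SK}_N$ into $\mathrm{KK}_N$.* Being canonical, it is locally invertible, so it reaches the generic point of the KK phase space.

## 4. General solution of the Sawada–Kotera case

Let $g\neq0$. We follow Sklyanin's prescription [15] of taking the poles of a normalized eigenvector as separating variables. We must show that the curve $F=0$, of degree $2N$ in $y$, has genus only $N$, and find a normalization which gives exactly $N$ poles.

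**The curve.** Put $x=k^2$ and $S=\begin{pmatrix}1&1\\k&-k\end{pmatrix}$. Then

$$S^{-1}AS=\begin{pmatrix}A_1(k)&A_2(k)\\A_2(-k)&A_1(-k)\end{pmatrix},\qquad A_1=k^3+\frac{Q^2+c}{2k},\qquad A_2=kQ-P+\frac{Q^2+c}{2k}.$$

By the implicit function theorem, the equation $A_2(-k)-A_1R=R(A_1+A_2R)$ has a solution analytic at $k=\infty$,

$$R(k)=-\frac Q{2k^2}-\frac P{2k^3}+O(k^{-4}).\tag{25}$$

Let $\mathcal R=\begin{pmatrix}1&R(-k)\\R(k)&1\end{pmatrix}$. Conjugation by $S\mathcal R$ turns $A$ into $\operatorname{diag}(\Lambda(k),\Lambda(-k))$, where $\Lambda=A_1+A_2R$. From (25) and (10),

$$\Lambda=k^3+\frac c{2k}+\frac C{2k^2}+O(k^{-3}),\qquad J\equiv\Lambda^2-f(k^2)=kC+\mathcal H+O(k^{-1}).\tag{26}$$

Put $h=y^2-f(x)$, and for bounded $\kappa$ substitute

$$x=k^2,\qquad h=gk+\kappa,\qquad y=k^3\big(1+ck^{-4}+(gk+\kappa)k^{-6}\big)^{1/2}.\tag{27}$$

Both $y+\Lambda(k)$ and $y-\Lambda(-k)$ equal $2k^3+O(k^{-1})$. Using (6), we obtain

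$$F=\det(h-J)\big(1+O(k^{-4})\big)=Ngk\det(\kappa-\mathcal H_0)+O(1).\tag{28}$$

This growth condition determines the form of $F$, as happens for the elliptic Calogero–Moser curves [16]. Let $\varphi_0,\varphi_2,\varphi_3,\varphi_4,\varphi_5,\dots$ denote $1,x,y,x^2,xy,\dots$. The products $h^a\varphi_b$ form a basis of $\mathbb C[x,y]$. Under (27), $h^a\varphi_b$ equals $(gk+\kappa)^ak^b$ plus terms of lower total degree in $(k,\kappa)$.

Keeping only the terms divisible by $k^2$ therefore gives a triangular bijection from the span of the $h^a\varphi_b$ with $b\ge2$ onto $k^2\mathbb C[k,\kappa]$. Hence for each $j\ge0$ there is a unique polynomial

$$\Pi_j=h^j+\sum_{b\ge2,\ a+b\le j}\lambda^{(j)}_{ab}\,h^a\varphi_b\qquad\text{with}\qquad\Pi_j=k\,\sigma_j(\kappa)+O(1),\tag{29}$$

and the $\Pi_j$ span all polynomials which are $O(k)$. The leading term of $\sigma_j$ is $jg\kappa^{j-1}$. The $\Pi_j$ do not depend on $N$, and the first ones are

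$$\begin{gathered}\Pi_0=1,\qquad\Pi_1=h,\qquad\Pi_2=h^2-g^2x,\qquad\Pi_3=h^3-3g^2xh+2g^3y,\\ \Pi_4=h^4-6g^2xh^2+8g^3yh-3g^4x^2.\end{gathered}$$

Since $F$ has weight $6N$, (28) gives

$$F=\Pi_N-E_1\Pi_{N-1}+E_2\Pi_{N-2}-\dots+(-1)^NE_N.\tag{30}$$

Here $(-1)^jE_j$ is the coefficient of $h^{N-j}\varphi_0$ in $F$, an invariant polynomial in $P,Q$ of weight $6j$. For diagonal matrices $F=\prod(h-h_i)$, so the $E_j$ are independent, by the last remark of section 2. By its weight, $E_1$ is the sum of an invariant of $P$ and an invariant of $Q$. Each is determined by its diagonal values, so $E_1=H$.

**The genus.** Let the $E_j$ be generic. The affine curve $F=0$ is smooth, because $E_N$ enters additively. By (28)–(30) the coefficients of $\det(\kappa-\mathcal H_0)$ are triangular affine functions of $E_1,\dots,E_{N-1}$, so the $\kappa_j$ are distinct.

By (26), the completed curve $\Gamma$ then has $N$ points at infinity, each with local parameter $1/k$:

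$$\infty_0:\ h=-(N-1)gk+O(1),\qquad\infty_j:\ h=gk+\kappa_j+O(k^{-1})\quad(j\ge1).$$

The corresponding eigenvectors of $J$ form a matrix $\Phi(k)$, analytic at infinity, with $\Phi(\infty)=(\xi_0,\dots,\xi_{N-1})$.

The residues of $y\,dx$ at these points are $(N-1)g,-g,\dots,-g$. No nonempty proper subset of them has zero sum, so $\Gamma$ is irreducible.

The derivative $F_y$ has order $k^{N+2}$ at $\infty_0$ and $k^4$ at the other $\infty_j$. The divisor of $dx/F_y$ is therefore $(N-1)\infty_0+D_\infty$, where $D_\infty=\infty_1+\dots+\infty_{N-1}$. Thus $\Gamma$ has genus $N$, and by (29) a basis of holomorphic differentials is

$$\Pi_j\,dx/F_y,\qquad j=0,\dots,N-1.\tag{31}$$

For $N\ge3$ their ratios generate the function field: $\Pi_1,\Pi_2$ give $h$ and $x$, and $y$ is given by $\Pi_3$, or by (30) when $N=3$. So $\Gamma$ is not hyperelliptic.

**The separating variables.** Let $(\psi,\chi)^T$ be the eigenvector of $A$, normalized by $w\psi=1$. Let $\Psi(x)$ be the matrix whose columns are its values on the $2N$ sheets.

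Since the curve is smooth, all eigenspaces are one-dimensional. Near any finite $x$, the matrix $A$ is therefore holomorphically conjugate to a companion matrix, whose eigenvector is $(1,y,\dots,y^{2N-1})^T$. This has two classical consequences [17].

(a) In the finite plane, the divisor of $(\det\Psi)^2$ is that of the discriminant of $F$, minus twice the projection of the poles of the eigenvector.

(b) The components of $\psi,\chi$ form a basis over $\mathbb C[x]$ of the meromorphic functions on $\Gamma$ whose finite poles are bounded by those of the eigenvector.

Near $\infty_j$ the direction of $\psi$ tends to $\xi_j$, and

$$\chi=k(1-R)(1+R)^{-1}\psi=\big(k+Q/k+O(k^{-2})\big)\psi.\tag{32}$$

By (9), $\psi$ is regular at $\infty_0$ and has a pole of some order $\nu_j\ge1$ at each other $\infty_j$. Hence $(\det\Psi)^2$ has order $x^{N+2\sum\nu_j}$ at infinity. The discriminant has degree $(N+2)+4(N-1)=5N-2$, so by (a) there are $2N-1-\sum\nu_j$ finite poles. Together with $\sum\nu_j\infty_j$ they form a divisor $\mathcal D+D_\infty$, where $\mathcal D$ is effective of degree $N$.

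The pair $(\Gamma,\mathcal D)$ determines the phase point. Indeed, by (b), a function with poles bounded by $\mathcal D+D_\infty$ equals $\ell(x)\psi+\ell'(x)\chi$ for polynomial rows $\ell,\ell'$. Since the $\xi_j$ form a basis, (32) shows that $\ell(k^2)+k\ell'(k^2)(1+O(k^{-2}))$ is bounded. The two terms have degrees of opposite parity, so $\ell'=0$ and $\ell$ is constant.

Thus $\mathcal D$ determines $\psi$ up to a constant change of basis. The same argument shows that no nonzero function with these finite poles is of smaller order than $\psi$ at all the $\infty_j$, so (32) determines $\chi$. This fixes $P,Q$ up to conjugation, and the pairs $(q_i,p_i)$ up to permutation.

A generic level set of the $E_j$, modulo permutations, is therefore mapped injectively into $\operatorname{Sym}^N\Gamma$. Both have dimension $N$, so the image is dense. Generically, $\mathcal D$ consists of $N$ finite points $(x_i,y_i)$ with distinct $x_i$, and $\det\big(\Pi_{j-1}(x_i,y_i)\big)\ne0$ by (31). The linear equations

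$$\Pi_N(x_i,y_i)+\sum_{j=1}^N(-1)^jE_j\,\Pi_{N-j}(x_i,y_i)=0,\qquad i=1,\dots,N,\tag{33}$$

then determine the $E_j$. Hence the map from the unordered pairs $(q_i,p_i)$ to the unordered pairs $(x_i,y_i)$ is birational.

To compute it, let $\mathcal M(x)$ be the matrix with rows $(w,0)A^j$, $0\le j<2N$. Then $\mathcal M\Psi=\mathcal V$, the Vandermonde matrix of the eigenvalues. By (a), $\det\mathcal M$ is a polynomial of degree $N$ with zeros $x_i$. The number $y_i$ is the eigenvalue of $A(x_i)$ on the line $\ker\mathcal M(x_i)$.

**The canonical character.** We use a residue calculation in the manner of Krichever and Phong [18]. Let $\vartheta(x)=\operatorname{tr}(A\mathcal M^{-1}d\mathcal M)$, where $d$ acts on $(q,p)$ at fixed $x$. Its only finite poles are the $x_i$. There $(A-y_i)\mathcal M^{-1}$ is regular, so the residue is that of $y_i\,d\log\det\mathcal M$, namely $-y_i\,dx_i$. The coefficient of $k^{-2}$ in $\vartheta$ at infinity is therefore $-\sum y_i\,dx_i$.

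On the other hand, $\mathcal M S\mathcal R\operatorname{diag}(\Phi(k),\Phi(-k))=\mathcal V\operatorname{diag}(\tau_l)$ for some scalar Laurent series $\tau_l$. Denoting the $2N$ eigenvalues by $y^{(l)}$, we get

$$\begin{aligned}\vartheta={}&\frac12\sum_{l<l'}\Big[\big(y^{(l)}+y^{(l')}\big)\,d\log\big(y^{(l)}-y^{(l')}\big)+d\big(y^{(l)}+y^{(l')}\big)\Big]+\sum_ly^{(l)}d\log\tau_l\\&-\sum_{\pm}\operatorname{tr}\big(\Lambda\,d\Phi\,\Phi^{-1}\big)(\pm k)-\operatorname{tr}\big(\operatorname{diag}(\Lambda(k),\Lambda(-k))\,\mathcal R^{-1}d\mathcal R\big).\end{aligned}$$

By (26), each $y^{(l)}$ is independent of the phase point up to $O(k^{-3})$. Near a generic point the logarithmic differentials are $O(1)$. So the first line contributes a closed form to the coefficient of $k^{-2}$. The same holds for the terms with $\Phi$, because $w\Phi(\infty)$ is constant and hence

$$\operatorname{tr}(\Lambda\,d\Phi\,\Phi^{-1})=\Big(k^3+\frac c{2k}+\frac g{2k^2}\Big)d\log\det\Phi+O(k^{-3}).$$

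By (25), the last term equals

$$k^3\operatorname{tr}\big(R(-k)\,dR(k)-R(k)\,dR(-k)\big)+O(k^{-3})=\frac{\operatorname{tr}(Q\,dP-P\,dQ)}{2k^2}+O(k^{-3}).$$

It follows that $\sum y_i\,dx_i\simeq\sum p_i\,dq_i$.

We conclude that *the $(x_i,y_i)$ are canonical variables which separate the Hamilton–Jacobi equation of $\mathrm{SK}_N$, with separated equations (33).* In particular the $E_j$ are in involution. Differentiating the complete integral $\sum_i\int^{x_i}y\,dx$ with respect to the $E_j$ gives

$$\sum_{i=1}^N\int^{(x_i,y_i)}\frac{\Pi_j\,dx}{F_y}=\delta_{j,N-1}\,t+\text{const},\qquad j=0,\dots,N-1.\tag{34}$$

By (31) this is the Jacobi inversion problem on $\Gamma$. Every symmetric rational function of the pairs $(q_i,p_i)$ is an Abelian function, and so is single valued in $t$.

**The theta function formula.** Let $\theta$, $\mathcal A$ and $\mathcal E$ be the theta function, Abel map and prime form of $\Gamma$. We evaluate $\mathcal E$ in the parameters $1/k$, with $\mathcal E(\infty_j,\cdot)\sim1/k$ near $\infty_j$. Let $\Omega$ be the Abelian integral of the second kind with zero $a$-periods whose only poles are given by the first of the expansions

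$$\Omega=k+\omega_j+\omega_j'/k+\dots,\qquad\mathcal A=\mathcal A_j+u_j/k+\dots\qquad\text{at }\infty_j.$$

Its vector of $b$-periods is $-2\pi\mathrm iu$, with $u=\sum u_j$. Choose $\beta_0$ so that $\theta(\beta_0+\mathcal A-\mathcal A_0)$ vanishes on the initial divisor $\mathcal D$, and put $\beta=\beta_0+tu$.

Let the eigenvector evolve by $\dot\Psi=-M_1\Psi$ from its normalized initial value. Its finite poles do not move. Since $\dot\psi=-\chi$, (32) gives

$$\partial_t(e^{kt}\psi)=-\big(Q/k+O(k^{-2})\big)e^{kt}\psi.\tag{35}$$

The components of $\psi$ are thus Baker–Akhiezer functions, with poles bounded by $\mathcal D+D_\infty$ and with constant leading coefficients at the $\infty_j$. When $\theta(\beta)\neq0$, such a function is determined by these $N$ coefficients [17, 19]. The component along $\xi_i$ is therefore a constant multiple of

$$\frac{\theta(\beta+\mathcal A-\mathcal A_i)}{\theta(\beta)\,\mathcal E(\infty_i,\cdot)}\;\frac{\mathcal E(\infty_0,\cdot)}{\theta(\beta_0+\mathcal A-\mathcal A_0)}\;e^{t(\omega_i-\Omega)}.$$

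We insert this in (35) at $\infty_j$. *In the basis $\xi_0,\dots,\xi_{N-1}$, suitably scaled, the matrix $Q(t)$ has the entries*

$$Q^{ii}=\omega_i'-\partial_u\partial_{u_i}\log\theta(\beta),\qquad Q^{ij}=-\frac d{dt}\,\frac{e^{(\omega_i-\omega_j)t}\,\theta(\beta+\mathcal A_j-\mathcal A_i)}{\mathcal E(\infty_i,\infty_j)\,\theta(\beta)}\quad(i\neq j),\tag{36}$$

*and its eigenvalues are the general solution of $\mathrm{SK}_N$.* The $2N$ constants of integration are the $E_j$ and the components of $\beta_0$.

## 5. General solution of the Kaup–Kupershmidt case

The transformation of section 3 involves a choice of $m$ of the constants $\kappa_j$. We first show that the $E_j$ are nevertheless single valued functions of the KK variables.

Let $\mathcal S$ be the set of all pairs (12) subject to (13), with no condition on the rank of $g-C$. It is the symplectic reduction by $\mathcal G$ of the pairs $(P,Q)$ with $\det Q_{31}\ne0$, at the level $C_{11}=g$, $C_{21}=C_{31}=C_{32}=0$. The variables in (17) are canonical coordinates on $\mathcal S$, and $F$ is a polynomial in them.

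A KK phase point, written in the form (24), defines an affine subspace of $\mathcal S$:

$$N\text{ odd}:\ \rho=0,\ \alpha\text{ arbitrary};\qquad N\text{ even}:\ \rho=-Z\bar Z,\ \alpha Z=-\pi.$$

It contains the normal forms of all the SK points which are mapped to the given point. On it, (19) gives $\Delta=0$ or $\Delta=-Z(\bar\pi+\bar Z\alpha)$, respectively. So any variation $\epsilon$ of $\alpha$ within the subspace satisfies $\epsilon\rho=\epsilon\Delta=0$.

Let $\Xi$ be the matrix whose only nonzero block is $\Xi_{13}=\epsilon$. Then $[C,\Xi]=0$, because $\epsilon\Delta=0$. The $\mathcal G$-invariant function $\operatorname{tr}(\epsilon\,\mathcal H_{31}Q_{31}^{-1})$ has the same differential as $\operatorname{tr}\Xi\mathcal H$ at these points, because $\epsilon\rho=0$. By (11), its Poisson bracket with $F$ vanishes there. On $\mathcal S$ this function equals $-\operatorname{tr}\epsilon\rho$, which by (17) generates the translation of $\alpha$ by $\epsilon$. Hence $F$ is constant on the subspace.

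We may therefore compute $F$ from (10), (12), (13), (16) with $\alpha=0$ for odd $N$, and with $\alpha=-\operatorname{diag}(\pi_a/z_a)$ for even $N$. *The resulting $E_1=K,E_2,\dots,E_N$ are independent first integrals of $\mathrm{KK}_N$ in involution, polynomial in the momenta and rational in the coordinates.* By sections 3 and 4, the variables $(x_i,y_i)$ also separate $\mathrm{KK}_N$, with the same equations (33) and (34).

To write the solution, put $\langle M\rangle=M_{31}Q_{31}^{-1}$ for any matrix $M$. This expression is invariant under $\mathcal G$, so it can be evaluated either in the normal form (12) or in the constant basis $\xi_j$. The normal form gives

$$\alpha=\langle P\rangle,\qquad X=\alpha^2-\langle Q^2\rangle,\tag{37}$$

$$\begin{aligned}N\text{ even}:&\quad Z\bar Z=\langle P^2-f(Q)\rangle,\\ N\text{ odd}:&\quad Z\bar Z=\{\alpha,\langle PQ\rangle\}-\alpha\langle Q^2\rangle\alpha-\langle P^2\rangle,\qquad r=\operatorname{tr}Q-\operatorname{tr}\langle Q^2\rangle.\end{aligned}\tag{38}$$

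*The general solution of $\mathrm{KK}_N$ is obtained by inserting (36) and $P=\dot Q/2$ in (37)–(38). The $X_a$ are the eigenvalues of $X$, and the $z_a^2$ are the diagonal entries of $Z\bar Z$ in an eigenbasis of $X$.* For $g=0$ the same formulas hold with the Weierstrass functions (5) in place of (36).

The $\kappa_j$ are constant on each level set. Hence, for $g\neq0$, the variables $r,s$ and all symmetric rational functions of the quadruples $(X_a,Y_a,z_a^2,z_a\zeta_a)$ are Abelian functions on the Jacobian of $\Gamma$.

## 6. Comparison with earlier results

For $N=2$, the variables of [4] are $U\pm V=-12q_{1,2}$, $u=-6X$, $v^2=288z^2$. The parameters $c,\mu$ of that paper are our $-48c$ and $-(288g)^2$, and its Hamiltonians are $144H$ and $144K$. There is only one $\kappa_j$, and (37) reads

$$X=\Big(\frac{p_1-p_2}{q_1-q_2}-\frac{2g}{(q_1-q_2)^2}\Big)^2-q_1-q_2,$$

which is the transformation of [2]. Equation (30) gives $x=(h^2-E_1h+E_2)/g^2$, so $y^2=f(x)+h$ is a sextic in $h$. This is the hyperelliptic curve of [4].

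For $N=3$, the interaction $I$ is absent and the kinetic energy is Euclidean. With $X=2\eta_1$, $z=\sqrt{3/2}\,\eta_2$, $r=\sqrt2\,\eta_3$, the Hamiltonian (4) becomes

$$K=\frac12\sum_{i=1}^3p_{\eta_i}^2-6\sqrt2\Big(\frac{4\sqrt2}3\eta_1^3+\frac5{2\sqrt2}\eta_1\eta_2^2+\eta_2^2\eta_3+\frac13\eta_3^3\Big)-c\,(4\eta_1+\sqrt2\,\eta_3)-\frac{2g^2}{\eta_2^2}.\tag{39}$$

The cubic form in parentheses was found by Przybylska [12], together with first integrals of degrees four and six in the momenta. Section 5 shows that it remains integrable when the last two terms are added. For $g\neq0$ it separates on the genus three curve

$$h^3-3g^2xh+2g^3y-E_1(h^2-g^2x)+E_2h-E_3=0,\qquad h=y^2-x^3-cx.$$

For $g=0$ its solution takes a simple form. On diagonal matrices, $\langle\cdot\rangle$ is a linear form which vanishes on $1$ and on $\mathcal H$, and equals 1 on $Q$. Hence $\langle\phi\rangle=\det(1,h_i,\phi_i)/\det(1,h_i,q_i)$, and

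$$X=\langle p\rangle^2-\langle q^2\rangle,\qquad r=q_1+q_2+q_3-\langle q^2\rangle,\qquad z^2=-\big\langle(p-\langle p\rangle q)^2\big\rangle,\tag{40}$$

where $q_i,p_i$ are given by (5), with six arbitrary constants $h_i,t_i$.

For general $N$, the search for a partner of $\mathrm{SK}_N$ was guided by Friedman's birational equivalence [20] between moduli spaces of rank two bundles on an elliptic surface and symmetric products of a surface. The proofs above do not use that result.

## 7. Conclusion

The SK and KK Hénon–Heiles Hamiltonians are the first members of two canonically equivalent sequences. For $g\ne0$ the members with $N$ degrees of freedom separate on the genus $N$ curve (30), and their general solutions are (36)–(38). For $g=0$ they are integrated by $N$ Weierstrass functions.

The separating transformation is birational for $\mathrm{SK}_N$, modulo permutations. For $\mathrm{KK}_N$ with $N\ge3$ the one given here is algebraic, and we leave open whether it can be made birational. The degenerate solutions on singular level sets have not been considered.
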